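\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\prob}{{\mathbb P}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Species Sampling Models with Explicit Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
The exchangeable Gibbs partitions whose weights are finite sums of gamma products are classified for every genus $\alpha\in(-\infty,1)$, and their mixing distributions are found. Beyond linear combinations of the Ewens--Pitman weights there are exactly two families: one of genus $-1$, generated by Gnedin's model with finitely many types, and a new one of genus $1/2$. The rational and the algebraic rules of succession are also determined.
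\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
\noindent
Many models of species sampling are exchangeable {\it Gibbs partitions} (see \cite{DeBlasi, Gibbs, CSP} for background). Such a partition $\Pi$ of $\Nat$ is specified by a {\it genus} $\alpha\in(-\infty,1)$ and by nonnegative {\it weights} which satisfy $v_{1,1}=1$ and
\begin{equation}\label{rec}
v_{n,k}=(n-k\alpha)v_{n+1,k}+v_{n+1,k+1},\qquad 1\leq k\leq n.
\end{equation}
It can be grown by dropping balls $1,2,\dots$ into boxes. When the first $n$ balls fill $K_n=k$ boxes, of sizes $n_1,\dots,n_k$, the next ball goes
\begin{itemize}
\item[(N)] to a new box with probability $\nu_{n,k}:=v_{n+1,k+1}/v_{n,k}$,
\item[(O)] to the $i$th old box with probability $(1-\nu_{n,k})(n_i-\alpha)/(n-k\alpha)$.
\end{itemize}
Each partition of $\{1,\dots,n\}$ with these box sizes then has probability $v_{n,k}\prod_i(1-\alpha)_{n_i-1}$, where $(x)_r$ is the rising factorial.

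The Ewens--Pitman partition $\Pi^{\alpha,\theta}$ has $\nu_{n,k}=(\theta+k\alpha)/(n+\theta)$. Gnedin \cite{Gnedin} found a second simple rule of succession,
\begin{equation}\label{quad}
\alpha=-1,\qquad \nu_{n,k}=\frac{k^2-\gamma k+\zeta}{n^2+\gamma n+\zeta},\qquad \gamma>0.
\end{equation}
His main theorem states that this partition is a proper mixture of Fisher's partitions $\Pi^{-1,m}$, the total number of boxes $K$ having distribution
\begin{equation}\label{waring}
\prob(K=m)\ \propto\ \frac{\prod_{i=1}^{m-1}(i^2-\gamma i+\zeta)}{m!\,(m-1)!},\qquad m\in\Nat.
\end{equation}
Cerquetti \cite{Cerquetti} related this law to the generalized Waring distribution. Other mixing distributions usually lead to infinite series \cite{MH} or to higher transcendental functions \cite{HJL, PK}, and the shortage of explicit solutions to \eqref{rec} is still regarded as a limitation of Gibbs priors \cite{LPZ}.

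The earlier characterizations concern weights which factorize. Kerov \cite{Kerov} showed that $v_{n,k}=G(k)/H(n)$ holds only for the Ewens--Pitman family. Gnedin \cite{Gnedin} asked about the form $F(n-k)G(k)/H(n)$. As recorded in \cite[Remark 2]{Cerquetti}, with reference to \cite[Lemma 5.2]{Boundary}, this adds just the family \eqref{quad}.

In this paper no factorization is assumed. We let $v_{n,k}$ be any finite sum of products of rational functions, exponentials, and gamma functions or their reciprocals at linear arguments. Theorem \ref{T1} lists the mixing distributions for which the weights have this form. In particular, if a mixture of symmetric Dirichlet models with a common parameter and an unbounded number of types has such weights, then the parameter is $1$ and the tail of the mixing distribution is a linear combination of sequences like \eqref{waring}. One might expect the two known families to span all explicit weights. This fails in exactly one genus, $\alpha=1/2$, where we find partitions for which $\lim K_n/\sqrt n$ has a power tail. Theorem \ref{T2} extends Gnedin's mixture theorem from the quadratic rule \eqref{quad} to rational rules of any degree and genus, and shows that algebraic functions give essentially nothing more.

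\section{Weights in closed form}\label{Closed}
\noindent
Throughout we write
$$j=n-k,\qquad \beta=1-\alpha,\qquad L=n-k\alpha=j+\beta k,$$
and view an array as a function of $z=(j,k)$. Let $\tau^xu(z)=u(z+x)$, and let $X,Y$ be the shifts by $e_1=(1,0)$ and $e_2=(0,1)$. Then \eqref{rec} reads
$$v=L\,Xv+Yv,$$
and $\nu=Yv/v$. Let $\F=\C(j,k)$ be the field of rational functions. A property holds {\it ultimately} if it holds whenever both $j$ and $k$ exceed some constant. A {\it sector} is a translate of a nonempty open convex cone contained in the positive quadrant. Note that the complement of an algebraic curve in a sector contains a smaller sector.

A {\it term} is a function
\begin{equation}\label{term}
T(z)=R(z)\,e^{\lambda j+\mu k}\prod_i\Gamma(\ell_i(z)+c_i)^{\epsilon_i},
\end{equation}
where the product is finite, $0\neq R\in\F$, $\lambda,\mu,c_i\in\C$, $\epsilon_i=\pm1$, and the $\ell_i$ are linear forms with arbitrary real coefficients. An array has {\it closed form} if at the lattice points of some sector it equals a finite sum of terms whose forms $\ell_i$ are positive on the underlying cone. For forms with rational coefficients the positivity is no restriction, as one may shrink the sector and use the reflection formula.

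The following terms, with complex parameters, will be called the {\it basic solutions}:
\begin{align*}
\cE_\theta&=\frac{\alpha^k\,\Gamma(k+\theta/\alpha)}{\Gamma(n+\theta)}\quad(\alpha\neq0),\qquad\quad
\cE_\theta=\frac{\theta^k}{\Gamma(n+\theta)}\quad(\alpha=0,\ \theta\neq0),\\
\cG_{a,b}&=\frac{\Gamma(j+a+b)\,\Gamma(k-a)\,\Gamma(k-b)}{\Gamma(n+a)\,\Gamma(n+b)}\quad(\alpha=-1),\\
\cB_s&=\frac{4^j\,\Gamma(j-s)\,\Gamma(k+2s-1)}{\Gamma(2j+k-1)}\quad(\alpha=1/2).
\end{align*}
They satisfy the recursion because of the identities
\begin{align*}
n+\theta&=(n-k\alpha)+(\theta+k\alpha),\\
(n+a)(n+b)&=(n+k)(j+a+b)+(k-a)(k-b),\\
2j+k-1&=2(j-s)+(k+2s-1).
\end{align*}
Up to normalization, $\cE_\theta$ gives the Ewens--Pitman weights, and $\cG_{a,b}$ gives the weights of \eqref{quad} with $\gamma=a+b$, $\zeta=ab$.

For rational $\alpha\neq0$ write $\alpha=p/q$ in lowest terms, with $q>0$. For irrational $\alpha$ put $p=q=0$. The next result does not involve positivity of the weights. It is proved in Section \ref{General}.

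\begin{proposition}\label{P}
Let $v$ be a complex solution to \eqref{rec}.
\begin{itemize}
\item[(i)] If $v$ has closed form, then ultimately $v$ is a linear combination of basic solutions of genus $\alpha$.
\item[(ii)] Suppose that $\alpha\neq0$, that $v$ has no zeros, and that for some $N$ the ratio $Yv/v$ is given in a sector by a rational function on each coset of $N\Z^2$. Then ultimately $v$ is a finite sum of one of the three kinds
$$\sum_{i\geq0}c_i\,\cE_{\theta+ip},\qquad \sum_{i\geq0}c_i\,\cG_{a-i,b}\quad(\alpha=-1),\qquad \sum_{i\geq0}c_i\,\cB_{s+i}\quad(\alpha=1/2).$$
\end{itemize}
\end{proposition}

The recursion links the vertices of a {\it triangle} $\{x,x+e_1,x+e_2\}$, $x\in\Z^2$. We shall use the following observation twice.

\begin{lemma}\label{tri}
Suppose $D\subset\Z^2$ lies on finitely many parallel lines, and no triangle meets $D$ in exactly one point. Then $D$ is empty.
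\end{lemma}
\begin{proof}
Let $\ell\neq0$ be a linear form constant on each of the lines. Changing its sign if necessary, we may assume that $\ell$ attains its minimum over a triangle at a single vertex. If $D\neq\varnothing$, place this vertex at a point of $D$ where $\ell$ is maximal. The other two vertices are then outside $D$.
\end{proof}

\section{Mixture representation and the number of boxes}\label{Mixture}
\noindent
We recall the description of Gibbs partitions from \cite[Theorem 12]{Gibbs}. Let $K$ be the almost sure limit of $K_n$, $K_n/\log n$ or $K_n/n^\alpha$, according as $\alpha<0$, $\alpha=0$ or $\alpha>0$. Its range is $\Nat\cup\{\infty\}$ in the first case and $[0,\infty]$ in the others. For each $t$ in the range there is an extreme Gibbs law $\prob_t$, with weights $V_{n,k}(t)$, under which $K=t$ almost surely. Every Gibbs partition of genus $\alpha$ satisfies
$$v_{n,k}=\int V_{n,k}(t)\,\prob(K\in dt).$$
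The values $t=0$ and $t=\infty$ correspond to the one-box and the singleton partitions, which contribute only to $v_{n,1}$ and $v_{n,n}$, respectively.

For $\alpha\leq0$ the extremes are the partitions $\Pi^{\alpha,\theta(t)}$, where $\theta(t)=|\alpha|t$ if $\alpha<0$ and $\theta(t)=t$ if $\alpha=0$. Thus
$$V_{n,k}(t)=\frac{\prod_{i=1}^{k-1}(\theta(t)+i\alpha)}{(\theta(t)+1)_{n-1}}.$$
For $0<\alpha<1$ let $Z$ be a stable variable with Laplace transform $e^{-\lambda^\alpha}$ and density $f_\alpha$. Let $g_\alpha$ be the Mittag-Leffler density, that of $Z^{-\alpha}$. It satisfies $0<g_\alpha(0+)<\infty$, and $g_{1/2}(t)=\pi^{-1/2}e^{-t^2/4}$. By Pitman's formulas \cite[Sections 5.3 and 8]{PK},
\begin{equation}\label{stable}
V_{n,k}(x^{-\alpha})=\frac{\alpha^kx^{-n}}{\Gamma(L)f_\alpha(x)}\int_0^x(x-y)^{L-1}f_\alpha(y)\,dy,
\end{equation}
and for $\alpha=1/2$, $n>1$,
\begin{equation}\label{hermite}
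V_{n,k}(t)=\frac{4^jt^{k-1}}{\Gamma(2j+k-1)}\int_0^\infty y^{2j+k-2}e^{-y^2-ty}\,dy.
\end{equation}

From these formulas we obtain representations of basic solutions as mixtures with respect to complex, possibly infinite, measures:
\begin{align}
\sum_{m\geq k}V_{n,k}(m)\,\frac{\Gamma(m-a)\Gamma(m-b)}{m!\,(m-1)!}&=\cG_{a,b}&&(\alpha=-1),\label{mixG}\\
\int_0^\infty V_{n,k}(t)\,t^{\theta/\alpha}g_\alpha(t)\,dt&=\cE_\theta/\alpha&&(0<\alpha<1),\label{mixE}\\
\int_0^\infty V_{n,k}(t)\,t^{2s-1}\,dt&=\cB_s/2&&(\alpha=1/2).\label{mixB}
\end{align}
Formula \eqref{mixG} is Gauss's evaluation of ${}_2F_1(k-a,k-b;n+k;1)$. It holds if $\re(j+a+b)>0$ and neither $a$ nor $b$ is an integer $\geq k$. The known formula \eqref{mixE} holds for $\re\theta>-k\alpha$. It follows from \eqref{stable} by integrating first in $x$ and using ${\mathbb E}Z^{-r}=\Gamma(r/\alpha)/(\alpha\Gamma(r))$. Formula \eqref{mixB} holds for $1-k<2\re s<2j$, and follows from \eqref{hermite} by integrating first in $t$. In each case the convergence is absolute, and for any fixed parameters the condition is ultimately met.

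\begin{lemma}\label{uniq}
Let $\mu$ be a locally finite complex measure on the finite positive values of $K$. Suppose that for $j\geq j_0$, $k\geq k_0$ the integrals $\int V_{n,k}\,d\mu$ converge absolutely and vanish. Then $\mu=0$ if $\alpha\geq0$, and $\mu\{m\}=0$ for $m\geq k_0$ if $\alpha<0$.
\end{lemma}
\begin{proof}
Let $A$ be the event $\{K_{j_0+k_0}=k_0\}$. The finite complex measure $\int\prob_t(A\cap\cdot\,)\,\mu(dt)$ vanishes on the events determined by finitely many balls, hence is zero. Its image under $K$ is $\prob_t(A)\mu(dt)$, and $\prob_t(A)>0$ for the values of $t$ in question.
\end{proof}

In the following classification the sums are finite, possibly empty, and their parameters are complex.

\begin{theorem}\label{T1}
The weights of a Gibbs partition of genus $\alpha$ have closed form if and only if one of the following holds.
\begin{itemize}
\item[(i)] $\alpha=-1$, and for all large $m$
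$$\prob(K=m)=\sum_ic_i\,\frac{\Gamma(m-a_i)\Gamma(m-b_i)}{m!\,(m-1)!}.$$
\item[(ii)] $\alpha\leq0$, $\alpha\neq-1$, and $K$ takes finitely many values.
\item[(iii)] $0<\alpha<1$, $\alpha\neq1/2$, and the law of $K$ has on $(0,\infty)$ a density
$$g_\alpha(t)\sum_ic_it^{\lambda_i}.$$
\item[(iv)] $\alpha=1/2$, and the law of $K$ has on $(0,\infty)$ a density
$$e^{-t^2/4}\sum_ic_it^{\lambda_i}+\sum_ic_i't^{\lambda_i'}.$$
\end{itemize}
\end{theorem}
\begin{proof}
In cases (i), (iii) and (iv) the weights are ultimately a combination of basic solutions, by \eqref{mixG}--\eqref{mixB}. In case (ii) they are ultimately zero if $\alpha<0$, and a combination of the $\cE_\theta$ if $\alpha=0$.

Conversely, let $v$ have closed form. By Proposition \ref{P} it is ultimately a combination of basic solutions. For $\alpha>0$, formulas \eqref{mixE} and \eqref{mixB} write this combination as a mixture with a density as in (iii) or (iv). By Lemma \ref{uniq} this is the density of $K$ on $(0,\infty)$.

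For $\alpha\leq0$ let $\mu$ be the law of $K$ restricted to the finite positive values. If $\alpha=-1$, subtract from it the measure on large integers which represents the $\cG$-part of $v$ according to \eqref{mixG}. Then ultimately $\int V\,d\mu=\sum_ic_i\cE_{\theta_i}$. The operator
\begin{equation}\label{Theta}
(\Theta u)_{n,k}=u_{n,k+1}-k\alpha\,u_{n,k}
\end{equation}
multiplies $\cE_\theta$ by $\theta$ and $V(t)$ by $\theta(t)$. Applying $\prod_i(\Theta-\theta_i)$, we see that the measure $\prod_i(\theta(t)-\theta_i)\,\mu(dt)$ satisfies the hypothesis of Lemma \ref{uniq}. Hence $\mu$ has finite support, which gives (i) or (ii).
\end{proof}

\section{Algebraic rules of succession}\label{Algebraic}
\noindent
Call the rule (N) {\it rational} if $\nu_{n,k}$ is given by one ratio of polynomials in $n,k$ for all but finitely many pairs $1\leq k\leq n$. Call it {\it algebraic} if there is a nonzero polynomial $\Phi$ with $\Phi(j,k,\nu_{n,k})=0$ for all these pairs. No regularity is required of the choice among the roots of $\Phi$.

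We suppose that all $v_{n,k}$ are positive, so that $0<\nu_{n,k}<1$. This means that $K$ takes infinitely many values if $\alpha<0$, and that $\prob(0<K<\infty)>0$ if $\alpha\geq0$.

\begin{theorem}\label{T2}
A Gibbs partition with positive weights has an algebraic rule if and only if one of the following holds, with $Q$ a nonzero real polynomial.
\begin{itemize}
\item[(a)] $\alpha=-1$, and for all large $m$
\begin{equation}\label{tilt}
\prob(K=m)=Q(m)\,\frac{\Gamma(m-a)\Gamma(m-b)}{m!\,(m-1)!},
\end{equation}
where $\gamma=a+b$ and $\zeta=ab$ are real and $\deg Q<\gamma$.
\item[(b)] $\alpha=0$, and the law of $K$ on $(0,\infty)$ is a single atom.
\item[(c)] $0<\alpha<1$, and the law of $K$ has on $(0,\infty)$ the density $t^{\theta/\alpha}Q(t^q)g_\alpha(t)$, where $\theta>-\alpha$. For irrational $\alpha$ the factor $Q(t^q)$ is a constant.
\end{itemize}
An algebraic rule is ultimately given by a rational function. It is rational if and only if, in addition, $\prob(0<K<\infty)=1$ and, in case {\rm(a)}, the parameters can be chosen so that $a,b\notin\Nat$ and \eqref{tilt} holds for every $m\geq1$.
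\end{theorem}

\begin{proof}
In cases (a)--(c), formulas \eqref{mixG} and \eqref{mixE} show that $v$ is ultimately a rational multiple of one basic solution. So $\nu$ is ultimately a rational function. Multiplying its equation by finitely many linear factors in $j$ and in $k$, we see that the rule is algebraic. We now assume that the rule is algebraic, with $\Phi$ free of repeated factors.

\smallskip\noindent{\it The choice of a root.}
Fix $k$. Given $K_k=k$, the events that balls $k+1,k+2,\dots$ fall in the first $k$ boxes are exchangeable. By de Finetti's theorem there is a variable $W\in[0,1]$ such that $M(w)={\mathbb E}(W^w;\,W>0)$ satisfies
$$\nu_{j+k,k}=1-M(j+1)/M(j),\qquad j\geq1.$$
Let $d$ be the degree of $\Phi$ in its last variable. The function
$$M(w)^d\,\Phi\bigl(w,k,1-M(w+1)/M(w)\bigr)$$
is holomorphic and of polynomial growth for $\re w>0$, and vanishes on $\Nat$. By Carlson's theorem it is zero. Thus, for fixed $k$, the rule extends to a root of $\Phi$ which is continuous in real $j>0$.

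Let $\Delta(j,k)$ be the product of the leading coefficient and the discriminant of $\Phi$ in the last variable. In a sector where $\Delta\neq0$ the roots are distinct analytic functions $\phi_1,\dots,\phi_d$. By the continuity just shown, $\nu=\phi_{c(k)}$ there, with an index depending on $k$ only. Computing $XYv/v$ in two ways gives
\begin{equation}\label{compat}
(L+\beta)(1-\nu)\,X\nu=L\,\nu\,(1-Y\nu).
\end{equation}
Substitute $\phi_c,X\phi_c,Y\phi_{c'}$ for $\nu,X\nu,Y\nu$. The resulting equation holds either identically or only on an algebraic curve. As the rows of the sector grow in length, it holds identically for $(c,c')=(c(k),c(k+1))$ and all large $k$. Hence $c(k)$ determines $c(k+1)$, and for large $k$ the sequence $c$ agrees with a sequence on $\Z$ of some period $N$, which we denote again by $c$.

\smallskip\noindent{\it The roots used are rational.}
For $x=(x_1,x_2)\in\Z^2$ put $\psi_x=\tau^x\phi_{c(x_2)}$. None of these algebraic functions is identically $0$ or $1$. By \eqref{compat}, each of $\psi_x,\psi_{x+e_1},\psi_{x+e_2}$ lies in the field generated over $\F$ by the other two. For an irreducible curve $H\subset\C^2$ let $D$ be the set of $x$ such that $\F(\psi_x)$ is ramified along $H$. A compositum of unramified extensions is unramified, so no triangle meets $D$ in exactly one point. If $x\in D$ then $H+x\subset\{\Delta=0\}$, so $D$ lies on finitely many parallel lines. By Lemma \ref{tri}, $D$ is empty. Since the complement of a finite set in $\C^2$ is simply connected, all $\psi_x$ are rational.

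\smallskip\noindent{\it The law of $K$.}
For $\alpha\neq0$ we can now use Proposition \ref{P}(ii), and read off the law of $K$ as in the proof of Theorem \ref{T1}.

A sum of the kind $\cB$ would give a nonzero density $t^{2s-1}Q(t^2)$, which is not integrable on $(0,\infty)$. A sum of the kind $\cE$ with $\alpha<0$ would leave finitely many values for $K$, which is excluded. With $\alpha>0$ it gives the density in (c), where we may take $Q(0)\neq0$. Positivity and integrability near $0$ force $\theta$ to be real and greater than $-\alpha$, and then $Q$ is real.

A sum of the kind $\cG$ gives \eqref{tilt} with $Q(m)=\sum_ic_i(m-a)_i$. The rational function $(m-a)(m-b)Q(m+1)/Q(m)$ is real, so $\{\bar a,\bar b\}=\{a,b\}$ modulo $\Z$. If $a,b$ are not real, we increase one of them by an integer, absorbing a polynomial into $Q$, to get $b=\bar a$. Now $\gamma,\zeta$ and $Q$ are real. The masses \eqref{tilt} are of order $m^{\deg Q-\gamma-1}$, whence $\deg Q<\gamma$.

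For $\alpha=0$ the Ore--Sato theorem, in the form recalled in Section \ref{General}, shows that in a smaller sector $v$ is a term on each coset of $N\Z^2$. Indicators of cosets are sums of exponentials, so $v$ has closed form. By Theorem \ref{T1}, $K$ has finitely many values $\theta_i$ in $(0,\infty)$; let $\theta$ be the largest. Ultimately $\nu$ is the average of the numbers $\theta_i/(n+\theta_i)$ with weights proportional to $\prob(K=\theta_i)V_{n,k}(\theta_i)$. If there were two or more values, then $\nu-\theta/(n+\theta)$ would be nonzero and exponentially small along rays of $N\Z^2$ in the sector. This is impossible for a rational function, and (b) follows.

\smallskip\noindent{\it Rational rules.}
Let $\phi$ be the rational function ultimately equal to $\nu$. In cases (b) and (c) the contribution of $\{0<K<\infty\}$ to $v$ is given by one term for all $1\leq k\leq n$, and has the rule $\phi$. For $n\geq2$, an atom at $0$ changes $v_{n,1}$ but not $v_{n+1,2}$, and an atom at $\infty$ changes $v_{n,n}$ but not $v_{n+1,n}$. So the rule is rational exactly when these atoms are absent.

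In case (a) the stated conditions suffice, because \eqref{mixG} then applies to each $\cG_{a-i,b}$, $0\leq i\leq\deg Q$, for all $1\leq k\leq n$. Conversely, let the rule be rational. Absorbing linear factors of $Q$ into the gamma functions, we arrange that $Q(a)\neq0$ if $a\in\Nat$, and likewise for $b$. Let $u=\sum_ic_i\cG_{a-i,b}$ be the meromorphic function ultimately equal to $v$. Then
\begin{equation}\label{ratios}
Yu=\phi\,u,\qquad L\,Xu=(1-\phi)\,u.
\end{equation}
Since $0<\nu<1$, neither $\phi$ nor $1-\phi$ has a zero or a pole along any of the lines $k=1,2,\dots$ and $j=0,1,\dots$. By \eqref{ratios} and downward induction the same is true of $u$. If $a$ were in $\Nat$, then $c_0=Q(a)\neq0$, and $\cG_{a,b}$ would have a pole along $k=a$ of higher order than the other summands. Hence $a\notin\Nat$, and by symmetry $b\notin\Nat$.

Now \eqref{mixG} gives $u=\sum_m\pi_mV(m)$ for all $1\leq k\leq n$, where $\pi_m$ is the right side of \eqref{tilt}. Downward induction in \eqref{ratios} also shows that $v=u$ at all sufficiently remote lattice points of each of the above lines. So $v=u$ outside a finite set, and by \eqref{rec} everywhere. Lemma \ref{uniq} with $j_0=k_0=1$ gives $\prob(K=m)=\pi_m$ for all $m$, and $\sum_m\pi_m=u_{1,1}=1$.
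\end{proof}

Thus a rational rule with a finite but unbounded number of types exists only in genus $-1$, and the partition is then a proper mixture of the $\Pi^{-1,m}$ over a polynomial multiple of \eqref{waring}.

\smallskip\noindent{\bf Example.}
Let $\gamma>1$, $c\geq-1$, and let all the factors in \eqref{waring} be positive. Multiplying \eqref{waring} by $m+c$ gives weights proportional to $\cG_{a-1,b}+(a+c)\cG_{a,b}$. The rule is
$$\nu_{n,k}=\frac{k^2-\gamma k+\zeta}{n^2+\gamma n+\zeta}\,\frac{P(n+1,k+1)}{P(n,k)},$$
where $P(n,k)=k(n-1)+\zeta+c(n-k+\gamma-1)$.

\section{The case $\alpha=1/2$}\label{Half}
\noindent
The solution $\cB_s$ has the simple rule
$$\nu_{n,k}=\frac{k-1+2s}{2n-k-1}.$$
This defines an allocation process when started from $n$ balls in $k$ boxes with $1-k<2s<2(n-k)$, as in the restricted exchangeability of \cite[Section 7]{Gnedin}. It cannot be started from a single ball, in line with the fact that the mixing measure in \eqref{mixB} is infinite.

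However, the singularity of this measure at $0$ can be cancelled by subtracting an improper Ewens--Pitman solution. For $0<\delta<1$ consider the probability distribution
$$\prob(K\in dt)=\frac{2^{1+2\delta}\,\delta}{\Gamma(1-\delta)}\ \frac{1-e^{-t^2/4}}{t^{1+2\delta}}\,dt,\qquad t>0.$$
By \eqref{mixE} and \eqref{mixB}, the weights with $k\geq3$ are proportional to $\cB_{-\delta}-4\sqrt\pi\,\cE_{-\delta-1/2}$. For $\delta\neq1/2$ the duplication formula turns this into
\begin{equation}\label{new}
v_{n,k}=\frac{(-2\delta)_{k-1}}{2^{k-1}}
\left\{\frac1{(\frac12-\delta)_{n-1}}-\frac{\Gamma(\frac12-\delta)\,\Gamma(n-k+\delta)}{\Gamma(n-\frac k2)\,\Gamma(n-\frac{k+1}2)}\right\}.
\end{equation}
In fact \eqref{new} holds for all $1\leq k\leq n$. For $n=1$ it reads $v_{1,1}=1$. For $n>1$ the computation is valid in the nonempty strip $-j<\re\delta<(k-1)/2$, and it extends by analytic continuation to the strip $-j<\re\delta<(k+1)/2$, in which the mixing integral converges.

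For these partitions $K=\lim K_n/\sqrt n$ has $\prob(K>t)$ of order $t^{-2\delta}$. By Theorem \ref{T1}, in any other genus $\alpha\in(0,1)$ weights in closed form force the restriction of the law of $K$ to $(0,\infty)$ to have all positive moments finite.

\section{General solutions in closed form}\label{General}
\noindent
It remains to prove Proposition \ref{P}. Zeros and poles will restrict the gamma factors to four directions, and Stirling's formula will determine how many there are. Following singularities along a recursion is a familiar method for hypergeometric terms; see \cite{AP}.

Two classical results are needed. The {\it Ore--Sato theorem} \cite{AP, Payne} says that if nonzero $\rho_1,\rho_2\in\F$ satisfy $\rho_1\,X\rho_2=\rho_2\,Y\rho_1$, then $\rho_1=XT/T$ and $\rho_2=YT/T$ for a term $T$ whose forms have integer coefficients. Replacing some factors $\Gamma(w)$ by $e^{\pi\ii w}/\Gamma(1-w)$ makes the forms positive on a subcone of any given cone. After rescaling we get the following: a function without zeros on a coset of $N\Z^2$ in a sector, whose ratios under $X^N$ and $Y^N$ are rational, equals in a smaller sector a term whose forms have coefficients in $N^{-1}\Z$.

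{\it Watson's theorem} \cite{Balser} concerns Gevrey expansions at infinity, that is, asymptotic expansions in $1/w$ whose $r$th remainder is bounded by $c^{r+1}r!\,|w|^{-r}$ for some constant $c$. It says that a holomorphic function in an angle of opening greater than $\pi$ is determined by such an expansion. Stirling's series is a Gevrey expansion in every angle $|\arg w|<\pi-\varepsilon$, and the property is preserved by sums, products and exponentiation.

Fix a closed cone $C$, with nonempty interior and rational edges, strictly inside the cone of the sector. We identify functions on $C\cap\Z^2$ which agree off an algebraic curve. The resulting classes form a vector space over $\F$. The shifts act on it, because the lattice points of $C$ and of $C+x$ differ only on finitely many lines. The same applies to any sublattice $N\Z^2$.

By the multiplication formula we may write each term so that two forms $\ell_i$ are equal whenever one is a rational multiple of the other. We also cancel factors with opposite exponents whose arguments differ by an integer.

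\subsection*{Reduction to rational coefficients}
With the term \eqref{term} associate the meromorphic function
$$S_T=\prod_i\bigl(1-e^{2\pi\ii(\ell_i+c_i)}\bigr)^{\epsilon_i}.$$

\begin{lemma}\label{sep}
If a finite sum of terms vanishes on $C\cap\Z^2$ off a curve, then so does each subsum formed by the terms with a given $S_T$.
\end{lemma}
\begin{proof}
Restrict the terms to a line $\{wx:w\in\C\}$, where $0\neq x\in C\cap\Z^2$. For all but finitely many directions the line is not contained in the exceptional curve, nor in the zero or polar set of a rational factor. Likewise, distinct functions $S_T$ have distinct restrictions for all but finitely many directions, since for large $y$ the function $S_T(\ii yx)$ is real analytic in $x$ on a compact cross-section of $C$.

For the remaining directions we get terms $f_i(w)$ in one variable with $\sum_if_i(m)=0$ for large integers $m$. It suffices to show that two of them have the same $S$ and a ratio $r(w)e^{2\pi\ii lw}$, with $r$ rational and $l\in\Z$. Indeed, we can then merge these two without changing the values at integers, and repeat until nothing is left. So each subsum vanishes at all lattice points of the ray where no factor has a pole.

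By Stirling's formula,
$$f_i(w)\sim w^{d_iw}e^{\omega_iw}w^{\kappa_i}(c_{i0}+c_{i1}w^{-1}+\cdots),\qquad d_i\in{\mathbb R},\quad c_{i0}\neq0.$$
Consider the $f_i$ with lexicographically largest $(d_i,\re\omega_i)$, and among them one class with the same $\omega_i$ modulo $2\pi\ii\Z$ and the same $\kappa_i$ modulo $\Z$. We may take these $\omega_i$ equal. The expansions must cancel within the class. This is because distinct sequences $e^{\ii\varphi m}m^{\ii\psi}$, with real $\varphi,\psi$, are orthonormal for logarithmic means, so no nontrivial combination of them tends to zero.

Choose in the class a minimal set $f_1,\dots,f_r$ with linearly dependent expansions; then $r\geq2$. The ratios $h_i=f_i/f_1$ have Laurent expansions $\hat h_i$ in $1/w$, and $\sum_ib_i\hat h_i=0$ with all $b_i\neq0$. These are Gevrey expansions for $|\arg w|<3\pi/4$. Put $S_i=S_{f_i}/S_{f_1}$. By the reflection formula
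$$\Gamma(w)(1-e^{2\pi\ii w})=-2\pi\ii\,e^{\pi\ii w}/\Gamma(1-w),$$
Stirling's formula applies to $h_iS_i$ in the angle $|\arg w-\pi|<3\pi/4$. The expansion there is again $\hat h_i$, since for large $y>0$
$$S_i(\ii y)=1+\sum_{\lambda>0}s_{i\lambda}e^{-\lambda y},$$
with $\lambda$ running over a locally finite set. Watson's theorem gives $\sum_ib_ih_i=0$ and $\sum_ib_ih_iS_i=0$. Subtract these identities. If some $s_{i\lambda}$ were nonzero, the least such $\lambda$ would give $\sum_ib_is_{i\lambda}\hat h_i=0$. This contradicts minimality, because $s_{1\lambda}=0$. Therefore $S_2=1$. So $h_2$ is meromorphic in $\C$ and of polynomial growth at infinity, hence rational.
\end{proof}

Let now $v$ be a solution in closed form, and let $v_S$ be the class of the sum of its terms with $S_T=S$. By Lemma \ref{sep},
$$v_S=L\,Xv_{X^{-1}S}+Yv_{Y^{-1}S}.$$
Suppose $v_S\neq0$. The set $\{x:v_{\tau^{-x}S}\neq0\}$ is a nonempty finite union of cosets of the stabilizer of $S$ in $\Z^2$, and it meets no triangle in exactly one point. By Lemma \ref{tri} the stabilizer has rank two.

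Take a factor $\Gamma(\ell+c)^{\pm1}$ of a term of $v_S$, and $x$ in the stabilizer. Consider the values taken by $\ell$ on those lines $\ell={\rm const}$ which are zeros or poles of $S$. This set is locally finite and invariant under translation by $\ell(x)$. By our normalization of terms, it contains all but finitely many points of $\Z-c$. Hence $\ell(x)$ is rational, and so $\ell$ has rational coefficients.

Discard the subsums with $v_S=0$. By the multiplication formula there is an $N$ such that all remaining gamma factors can be written as $\Gamma(\ell/N+c)^{\pm1}$, with $\ell$ a primitive integer form positive on $C\setminus\{0\}$.

\subsection*{Reduction to one term}
The shifts of the terms of $v$, restricted to $N\Z^2$, span a finite-dimensional space over $\F$. Choose among them a basis $T^1,\dots,T^r$, and write on $N\Z^2$
\begin{equation}\label{expand}
\tau^xv=\sum_{i=1}^rU^i_x\,T^i,\qquad U_x^i\in\F,\quad x\in\Z^2.
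\end{equation}
Under the hypothesis of part (ii) of the proposition, the Ore--Sato theorem gives \eqref{expand} directly, with $r=1$.

Put $T_x^i=\tau^{-x}(U_x^iT^i)$. The coefficients in \eqref{expand} are unique, and shifts by $N\Z^2$ multiply each $T^i$ by rational functions. Hence the meromorphic function $T_x^i$ depends only on $x$ modulo $N\Z^2$, and $v(z)=\sum_iT_z^i(z)$ off a curve. Fix an $i$ for which not all $U_x^i$ vanish, and drop it from the notation. By uniqueness again,
\begin{equation}\label{system}
U_x=(\tau^xL)\,U_{x+e_1}+U_{x+e_2},\qquad T_x=L\,XT_{x+e_1}+YT_{x+e_2}.
\end{equation}
We have to express $z\mapsto T_z(z)$ through basic solutions.

\subsection*{The gamma factors}
Consider the factors $\Gamma(\ell/N+c)^{\pm1}$ of $T$ with a given $\ell$ and a given $c$ modulo $1$, and let $\epsilon$ be the sum of their exponents. Let $o(x)$ be the order of vanishing of $U_xT$ along the line $H=\{\ell/N+c=0\}$, with $o(x)=+\infty$ if $U_x=0$. For $y\in N\Z^2$, the number $o(x+y)$ is the order of $U_xT$ along $H+y$. Therefore the finite values of $o(x)$ equal $0$ when $\ell(x)$ is large and positive, and equal $-\epsilon$ when $\ell(x)$ is large and negative. Finite values occur in both ranges.

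Suppose $\ell$ attains its minimum over a triangle at a single vertex. Solving the first equation in \eqref{system} for that vertex, we get by downward induction on $\ell(x)$ that $o\geq0$ everywhere. So $\epsilon\leq0$. In the same way, if the maximum is attained at a single vertex, then $o\geq-\epsilon$ everywhere, and $\epsilon\geq0$.

The induction can fail only if the vertex is $x+e_1$ and $\tau^xL$ vanishes on $H$. In that case $\alpha$ is rational, $\ell=qL$ and $Nc\in\Z$; also the vertex must be the maximum, so $0<\alpha<1$. Finally, the minimum is attained twice only for $\ell=j$ and $\ell=k$, and the maximum only for $\ell=n$.

It follows that the gamma factors of $T$ are of the four kinds
$$\Gamma(j/N+c),\qquad\Gamma(k/N+c),\qquad\frac1{\Gamma(n/N+c)},\qquad\frac1{\Gamma(qL/N+c)}.$$
The last kind can occur only for rational $\alpha\in(0,1)$, and only with $Nc\in\Z$. Denote the numbers of these factors by $Nd_1$, $Nd_2$, $Nd_3$ and $N\sigma/q$, with $\sigma=0$ if the last kind is absent. Thus $d_1,d_2,d_3,\sigma$ are nonnegative rationals.

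\subsection*{The leading order}
For a character $\chi$ of $\Z^2/N\Z^2$ put $\widehat T_\chi=N^{-2}\sum_x\overline{\chi(x)}\,T_x$. Then $T_x=\sum_\chi\chi(x)\widehat T_\chi$ and
\begin{equation}\label{twist}
\widehat T_\chi=\chi(e_1)\,L\,X\widehat T_\chi+\chi(e_2)\,Y\widehat T_\chi.
\end{equation}
By Stirling's formula there are constants $\lambda,\mu$ such that, for
$$\Omega=e^{\lambda j+\mu k}\,\Gamma(j)^{d_1}\Gamma(k)^{d_2}\Gamma(n)^{-d_3}\Gamma(L)^{-\sigma},$$
each $T_x/\Omega$ has, uniformly in a subcone, an asymptotic expansion in smooth homogeneous functions of degrees $\kappa,\kappa-1/N,\kappa-2/N,\dots$. Here $\kappa\in\C$ can be taken independent of $x$, and the expansion is nonzero if $T_x\neq0$.

Take any $\chi$ for which the expansion of $\widehat T_\chi/\Omega$ is nonzero. In a subcone where its leading coefficient stays away from zero, a shift multiplies $\widehat T_\chi/\Omega$ by $1+O(1/n)$. So \eqref{twist} gives
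\begin{equation}\label{balance}
1=A\,(1+O(1/n))+B\,(1+O(1/n)),
\end{equation}
where, with $\xi=\chi(e_1)e^\lambda$ and $\eta=\chi(e_2)e^\mu$,
$$A=\xi\,j^{d_1}n^{-d_3}L^{1-\sigma},\qquad B=\eta\,k^{d_2}n^{-d_3}L^{-\beta\sigma}.$$
Those of the homogeneous functions $1,A,B$ which have the highest degree must cancel in \eqref{balance}.

It is impossible that $d_2=0$ and $\deg B\geq0$, for then $d_3=\sigma=0$ and $A$ alone has the highest degree. This excludes the cancellation $B=1$, and also $A+B=0$ in positive degree. Two possibilities remain.

Suppose $A=1$. Then \eqref{balance} requires $\deg B\leq-1$. If $\alpha\neq0$, we have $d_3=0$ and $\sigma=1$. The latter implies $\beta<1$, so $\deg B=d_2-\beta>-1$, a contradiction. Hence $\alpha=0$, and then $\sigma=0$, $\xi=1$, $d_3=1$ and $d_1=d_2=0$.

Suppose $A+B=1$, with $A,B$ of degree $0$ and $d:=d_2>0$. As functions of $j/k$, both $A$ and $B$ have nonzero rational logarithmic derivatives. From $A'+B'=0$ we see that $A/B$ is rational. Hence $A$ and $B$ are rational, and their exponents are integers. If $\sigma=0$, the identity reads
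$$n^d-\eta k^d=\xi\,j^{d-1}L.$$
The left side has no repeated factor, so $d\leq2$. For $d=1$ we get $\xi=1$ and $\eta=\alpha$. For $d=2$ we get $\xi=\eta=1$ and $L=n+k$. If $\sigma>0$, the poles of $A$ and $B$ along $L=0$ have the same order, $\sigma-1=\beta\sigma$, and the identity reads
$$\xi j^d+\eta k^d=n^{d_3}L^{\beta\sigma}.$$
The roots $j/k$ of the left side are simple and of equal modulus. So $\beta\sigma=1$, which gives $\sigma=2$ and $\beta=1/2$, and then $d_3=0$ and $d=1$.

To summarize, $\xi=1$ always, and we are in one of four cases:
$$
\begin{array}{c|c|c|c}
&\alpha&(d_1,d_2,d_3,\sigma)&\eta\\ \hline
({\rm E})&\neq0&(0,1,1,0)&\alpha\\
({\rm E}_0)&0&(0,0,1,0)&\text{any}\\
({\rm G})&-1&(1,2,2,0)&1\\
({\rm B})&1/2&(1,1,0,2)&1/2
\end{array}
$$

\subsection*{Removing the period}
All characters with a nonzero expansion have the same value $\chi(e_1)=\omega$. So for $T_x\neq0$ the term $h=T_{x+e_1}/T_x$ equals $\omega+O(n^{-r})$ in a subcone, for every $r$. The rational functions $X^Nh/h$ and $Y^Nh/h$ must then equal $1$. Being periodic, $h$ is the constant $\omega$. As $XT_{x+e_1}\in\F\,T_x$, we conclude that $XT/T$ is rational. For $\alpha\neq0$ the value $\chi(e_2)$ is also determined, and $YT/T$ is rational for the same reason. For $\alpha=0$ it is rational because the gamma factors depend on $n$ only.

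Consequently all $\widehat T_\chi$ lie in $\F\,T$, and those with zero expansion vanish. Moreover, for each $\ell$ the multiset of the constants $c$ modulo $1$ is invariant under adding $1/N$. So the multiplication formula collects the gamma factors in groups of $N$.

Extend the characters to $\C^2$ as exponentials. Then $T_z(z)=\sum_\chi\chi(z)\widehat T_\chi(z)$ is a sum of terms, and a single term if $\alpha\neq0$. Each of these terms $u$ satisfies $u=L\,Xu+Yu$ identically. With a suitable choice of the extensions, $u=R\,u_0$, where $R\in\F$ and $u_0$ is, in the four cases respectively,
$$\frac{\alpha^k\,\Gamma(k+c_1)}{\Gamma(n+c_2)},\qquad\frac{\eta^k}{\Gamma(n+c_1)},$$
$$\frac{\Gamma(j+c_1)\Gamma(k-a)\Gamma(k-b)}{\Gamma(n+c_2)\Gamma(n+c_3)},\qquad\frac{4^j\,\Gamma(j+c_1)\Gamma(k+c_2)}{\Gamma(2j+k-1)}.$$

\subsection*{The rational factor}
We show that $R$ can be made a polynomial. Apart from lines $j={\rm const}$ and $k={\rm const}$, the function $u$ has finitely many irreducible polar curves. Suppose $H$ is one of them. By the recursion, $H+e_1$ or $H+e_2$ is polar, and also $H-e_2$ or $H+e_1-e_2$ is polar. Iterating, we find nonzero vectors $x,x'$ which leave $H$ invariant, with $x_1,x_2\geq0$ and $x_1'\geq0>x_2'$. Then $H$ is a line parallel to both, hence a line $j={\rm const}$. So there are no such curves.

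The recursion also shows that the order of $u$ along $k=c+1$ is at least its order along $k=c$, and likewise for $j$. In case (B), $u$ vanishes along $2j+k=i$ for all large negative integers $i$. The relation $L\,Xu=u-Yu$ carries this to all integers $i\leq1$.

Now decrease the gamma arguments in the numerator of $u_0$, and increase the arguments $n+c$ in its denominator, by a large integer. This multiplies $R$ by a polynomial. Along a fixed line $k=c$ the new $u_0$ has the order which $u$ has along $k=c-M$ for large integers $M$, and similarly for $j$. Along any other fixed curve the new $u_0$ has order $0$, except for the simple zeros along $2j+k=i\leq1$ in case (B). Thus each of the finitely many poles of $R$ is removed.

\subsection*{Identification of the solutions}
In cases (E) and (E$_0$) use the coordinates $n,k$. The recursion says that $\Theta u=\Theta'u$, where $\Theta$ is given by \eqref{Theta} and
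$$(\Theta'u)_{n,k}=u_{n-1,k}-(n-1)u_{n,k}.$$
The two operators commute and preserve $\C[n,k]\,u_0$. The first does not raise the degree of $R$ in $n$, and the second does not raise its degree in $k$. So $u$ lies in a finite-dimensional $\Theta$-invariant space of solutions. An eigenvector $u_\theta$ with eigenvalue $\theta$ satisfies the same two first-order recursions as $\cE_\theta$, hence is ultimately a multiple of it on the lattice. There are no nontrivial Jordan blocks. Indeed, $(\Theta'-\theta)(\rho u_\theta)=u_\theta$ would mean
$$\rho_{n-1,k}-\rho_{n,k}=\frac1{n-1+\theta},$$
and summing the residues in $n$ shows that no rational $\rho$ satisfies this. So $u$ is a combination of the $\cE_\theta$. The ratio of two eigenvectors is rational, which for $\alpha\neq0$ forces the difference of their eigenvalues into $\Z\cap\alpha\Z=p\Z$.

In case (B) the function $W=4^{-j}\Gamma(2j+k-1)\,u=R\,\Gamma(j+c_1)\Gamma(k+c_2)$ satisfies
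$$(j-X)W=\tfrac12(Y-k+1)W.$$
The same argument applies to this pair of commuting operators, in the coordinates $j,k$. The eigenvalue $s$ corresponds to $\cB_s$, and the eigenvalues differ by integers.

In case (G) the function $W=\Gamma(j+2k)\,u$ satisfies
\begin{equation}\label{W}
W(j,k)-W(j+1,k)=\frac{W(j,k+1)}{(j+2k)(j+2k+1)}.
\end{equation}
Let $Q(k)$ be the leading coefficient of $R$ in $j$. For each large integer $k$, as $j\to\infty$, the function $W$ has an expansion in powers of $1/j$ with leading term $Q(k)\Gamma(k-a)\Gamma(k-b)\,j^\kappa$, where $\kappa$ does not depend on $k$. By \eqref{W}, $\kappa=0$. Write $Q(k)=\sum_ic_i(k-a)_i$ and put $\tilde u=\sum_ic_i\cG_{a-i,b}$. Then $\Gamma(j+2k)(u-\tilde u)$ satisfies \eqref{W} and is $O(1/j)$ for each large $k$. Summing \eqref{W} over $j$ and iterating shows that it is $O(j^{-r})$ for every $r$. For fixed large $k$ the ratio $h=u/\tilde u$ has $Xh/h$ rational in $j$. So $Xh=h$, and therefore $h=1$.

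\smallskip
We have shown that $v$ agrees off a curve, hence in a sector, with a combination of basic solutions. If $r=1$ and $\alpha\neq0$, this combination is of one of the kinds in part (ii). Let $u$ now denote the difference of $v$ and the combination. The sector contains an infinite path with steps $e_1,e_2$, starting at a point $(j_0,k_0)$ so remote that $u$ is finite and solves the recursion in the quadrant $j\geq j_0$, $k\geq k_0$. Suppose $u$ vanishes on the level $j+k=n$ of this quadrant. On the next level neighbouring values are related by $L\,Xu=-Yu$ with $L>0$, and the value on the path is zero. Hence $u$ vanishes on that level too, and by induction on the whole quadrant. This completes the proof of Proposition \ref{P}. \qed

\end{document}
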